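\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\dlog}{\operatorname{dlog}}

\title{Non-Mori Dream Spaces from arbitrary negative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

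\begin{document}

\begin{abstract}
We consider the Mori Dream Space (MDS) property for blowups of weighted projective planes at a general point, in characteristic zero. The known non-examples come from particular negative curves, treated one family at a time. We show that the equation of the curve is not needed. Every polynomial that defines a strictly negative curve for some triangle does so for an open set of triangles, none of which gives a MDS. Such open sets accumulate along the boundary of the region where the curve is negative. If the curve is non-special and has multiplicity at least two, then the MDS triangles in this three-dimensional region lie on finitely many surfaces.

It follows that weighted projective planes whose blowup is not a MDS are dense in the space of all triangles, except possibly inside the regions of binomial and special negative curves. This holds whether or not negative curves always exist.
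\end{abstract}
\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic zero.

A rational triangle $\Delta$ defines a toric surface $X_\Delta$ with Picard number $1$. Weighted projective planes $\PP(a,b,c)$ are the main examples. Let
\[ X=\Bl_e X_\Delta \]
be the blowup at the identity $e$ of the torus $T$, with exceptional curve $E$. An irreducible curve $C\neq E$ with $C\cdot C\leq 0$ is called a negative curve. Cutkosky \cite{Cutkosky} proved that $X$ is a Mori Dream Space (MDS) exactly when it contains a negative curve and a second curve disjoint from it. In that case we say that $\Delta$ is a MDS triangle. For $\PP(a,b,c)$ this is equivalent to the finite generation of the symbolic Rees algebra of the monomial curve $(t^a,t^b,t^c)$.

Gonz\'alez-Anaya, Gonz\'alez and Karu \cite{Geography} proposed to study all triangles at once. Let $\cT$ be the three-dimensional space of real triangles up to translation and scaling. Let $\xi$ be an irreducible Laurent polynomial with Newton polygon $P$ and multiplicity $m\geq1$ at $e$. For $\Delta\in\cT$, write $\Delta_P$ for the smallest triangle parallel to $\Delta$ that contains $P$, and put $V(\Delta)=2\Area(\Delta_P)$. When $\Delta$ is rational, $\xi$ defines a curve $C\subset X$ with $C\cdot C=V(\Delta)-m^2$. The \emph{diamond} and the \emph{open diamond} of $\xi$ are
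\[ \cD=\{V\leq m^2\},\qquad \cD^\circ=\{V<m^2\}. \]

The known diamonds leave gaps in the parameter space, and it is not known which further negative curves the gaps contain. The authors of \cite{Geography} expect $X$ to be a MDS only when there is a specific reason for it. Our aim is to prove results in this direction that do not depend on a list of negative curves.

\subsection{The boundary of a diamond}

The first result puts no condition on $\xi$.

\begin{theorem}\label{thm-boundary}
Let $W\subset\cT$ be a connected open set that meets $\cD^\circ$ and is not contained in $\cD$. Then $W\cap\cD^\circ$ has a nonempty open subset that contains no MDS triangle.
\end{theorem}

\begin{corollary}\label{cor-every}
Suppose that $\xi$ defines a curve of strictly negative self-intersection in the blowup of some $X_\Delta$. Then $\xi$ defines the negative curve in infinitely many surfaces $\Bl_e\PP(a,b,c)$ that are not MDS.
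\end{corollary}

The curve may have any genus and any singularities.

\subsection{Non-special negative curves}

We call $\xi$ \emph{special} if $P$ contains at most $\binom{m+1}{2}$ lattice points. In \cite{Geography} the points are counted in the triangle instead of in $P$; the two definitions agree for the curves listed there. For non-special curves we can treat the whole diamond.

\begin{theorem}\label{thm-nonspecial}
Let $\xi$ be non-special, with $m\geq2$ and $\cD^\circ\neq\emptyset$. Then the MDS triangles in $\cD$ lie on finitely many real algebraic surfaces in $\cT$.
\end{theorem}

The curves with $m=1$ and $\cD^\circ\neq\emptyset$ are defined by binomials. For weighted projective planes with such a negative curve, Inagawa and Kurano \cite{IK} gave a criterion for the MDS property.

\subsection{The whole parameter space}

The two theorems give a statement about all of $\cT$, including the gaps.

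\begin{theorem}\label{thm-dense}
Let $W\subset\cT$ be a nonempty connected open set. Suppose that every weighted projective plane with triangle in $W$ has a MDS blowup. Then $W$ lies in the diamond of a single polynomial, and this polynomial is a binomial or is special.
\end{theorem}

Thus every triangle outside the binomial and special diamonds is a limit of triangles of space monomial curves with non-Noetherian symbolic Rees algebra.

\subsection{Earlier work}

The first non-MDS blowups of $\PP(a,b,c)$ are due to Goto, Nishida and Watanabe \cite{GNW}. Their examples, and those of Gonz\'alez and Karu \cite{GK}, have $m=1$. Kurano and Nishida \cite{KN} treated a curve with $m=2$. The articles \cite{GGK1,GGK2,GGK3,Geography} deal with explicit infinite families of non-special curves, and Kurano \cite{Kurano} recently settled the case of $\PP(5,103,169)$, where $m=7$. All of these curves are rational. We know of no published non-MDS example with a special negative curve, such as the two found by Kurano and Matsuoka \cite{KM} or the infinite family in \cite{Geography}. Corollary~\ref{cor-every} applies to all of them.

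We borrow two tools from this literature. The first is to test the MDS property on thickenings of $C$. The second is to extract roots of trivializations and lift them to $X$, which bounds the degree of a curve disjoint from $C$. Lemmas~\ref{lem-root} and~\ref{lem-lift} adapt the argument in \cite[Section~3]{Kurano}; see also \cite{IK}.

The new step is to compare the thickenings of $C$ for different triangles. Suppose that MDS triangles were dense near a boundary point of the diamond. Then a trivialization for one triangle would also exist for its neighbours. On the boundary, trivializations are unique up to high order, so a single polynomial would serve for all of these triangles. Its Newton polygon would then need an edge with two different slopes.

\subsection{What remains open}

We do not prove the conjecture of \cite{Geography} that most triangles in the gaps have no negative curve, and we do not decide the case of $\PP(9,10,13)$. Some triangles without a negative curve are constructed in \cite{Nonexistence}; they do not define weighted projective planes. We also do not know whether a special diamond can contain an open set on which the MDS property always holds.

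\section{The parameter space of triangles}

We identify a point of $\cT$ with its three unit inner normals $v_1,v_2,v_3$. Then $\cT$ is an open subset of $(S^1)^3$, and $V$ is a continuous semialgebraic function on it. The monomial with exponent $a\in\ZZ^2$ is written $\chi^a$.

\begin{lemma}\label{lem-wpp}
Every nonempty open subset of $\cT$ contains triangles of infinitely many $\PP(a,b,c)$ with $a,b,c$ pairwise coprime and $abc$ not a square.
\end{lemma}

\begin{proof}
Approximate the first two normal directions by primitive vectors $n_1,n_2$, and let $c=|\det(n_1,n_2)|$. Complete $n_1$ to a basis $n_1,w$ of $\ZZ^2$, with $w$ on the same side of $n_1$ as the third normal. For every large prime $b$ we can approximate the third direction by $n_3=jn_1+bw$ with $b\nmid j$. This vector is primitive, and $an_1+bn_2+cn_3=0$ for $a=|\det(n_2,n_3)|$. Since $\gcd(b,c)=1$, the three vectors generate $\ZZ^2$. Since they are primitive, $a,b,c$ are pairwise coprime. The prime $b$ divides $abc$ exactly once.
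\end{proof}

\subsection{Chambers}

From now on we fix $\xi$. A \emph{wall} is a surface in $\cT$ on which one edge of $\Delta$ is parallel to an edge of $P$. If $P$ is a segment, we count $P$ itself as an edge. The finitely many components of the complement of the walls are the \emph{chambers}.

Fix a chamber. The $i$-th edge of $\Delta_P$ touches $P$ at a single vertex $u_i$, which is constant on the chamber. Let $p_i=p_i(\Delta)$ be the vertex of $\Delta_P$ opposite to this edge, and let $\sigma_i(\Delta)$ be the cone generated by $\Delta_P-p_i$. Put
\[ J=\{j : p_j\notin P\}. \]
We have $j\in J$ exactly when the two edges through $p_j$ touch $P$ at different vertices. Hence $J$ is constant on the chamber and has two or three elements.

Let $\widetilde C$ be the smooth projective model of the curve $\xi=0$. We call a point $\gamma\in\widetilde C$ that does not lie over $T$ a \emph{branch}. It determines a vector $\nu_\gamma\in\ZZ^2$ by $\ord_\gamma\chi^a=\langle a,\nu_\gamma\rangle$. This vector is an inner normal to an edge of $P$, and the lattice lengths of the $\nu_\gamma$ belonging to an edge add up to the lattice length of that edge.

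The branches are divided into nonempty sets $\Gamma_j$, $j\in J$, where $\gamma\in\Gamma_j$ if $\nu_\gamma$ is positive on $\sigma_j(\Delta)\smallsetminus\{0\}$. For rational $\Delta$, the curve $C$ meets the toric boundary only at the fixed points indexed by $J$, and $\Gamma_j$ is its set of branches at the $j$-th one. Put $\nu_j=\sum_{\gamma\in\Gamma_j}\nu_\gamma$. Then
\begin{equation}\label{eq-degree}
\sum_{j\in J}\nu_j=0,\qquad -\sum_{j\in J}\langle p_j,\nu_j\rangle=V(\Delta).
\end{equation}
The first equality says that characters have degree zero on $\widetilde C$. For rational $\Delta$, both sides of the second compute the degree on $C$ of the divisor of $\Delta_P$. It holds for real $\Delta$ by continuity.

Consider the lattice
\[ \Lambda=\Big\{(a,n)\in(\ZZ^2)^J\times\ZZ \;:\; \sum_{j\in J}\langle a_j,\nu_j\rangle+mn=0\Big\}. \]
By \eqref{eq-degree}, each triangle in the chamber gives a vector
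\[ d(\Delta)=\big((p_j)_{j\in J},\,V(\Delta)/m\big)\in\Lambda_\RR. \]

\begin{lemma}\label{lem-span}
No nonzero linear form on $\Lambda_\RR$ vanishes at $d(\Delta)$ for all $\Delta$ in a nonempty open subset of the chamber.
\end{lemma}

\begin{proof}
Projection identifies $\Lambda_\RR$ with $(\RR^2)^J$. Suppose that $\sum_{j\in J}\langle p_j,c_j\rangle=0$ on an open set. This is then an identity of rational functions of the slopes $\tau_1,\tau_2,\tau_3$. Say $3\in J$. The point $p_3$ is the intersection of lines of slopes $\tau_1,\tau_2$ through the distinct points $u_1,u_2$. It has a pole along $\tau_1=\tau_2$, with leading term a nonzero multiple of $(1,\tau_1)$. The other $p_j$ have no pole there. So $\langle(1,\tau_1),c_3\rangle=0$ for all $\tau_1$, and $c_3=0$.
\end{proof}

\subsection{Rational points on the boundary}

We call $\Delta$ a \emph{regular boundary point} if it lies in a chamber, $V(\Delta)=m^2$, and the points $u_i$ are not all midpoints of their edges. For rational $\Delta$ in a chamber, define
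\begin{align*}
q(\Delta)&=\min\{i\geq1 : i(p_j-p_{j'})\in\ZZ^2\text{ for all }j,j'\in J\},\\
Q(\Delta)&=\min\{i\geq1 : ip_j\in\ZZ^2\text{ for all }j\in J\}.
\end{align*}
Then $q$ divides $Q$. The number $q$ will control the degree of a curve disjoint from $C$, and $Q$ will control the order to which its equation is unique.

\begin{lemma}\label{lem-points}
Let $\Delta_*$ be a regular boundary point. Then $\Delta_*$ lies in the closure of $\cD^\circ$. Every neighbourhood of $\Delta_*$ contains rational regular boundary points with $Q/q$ arbitrarily large.
\end{lemma}

\begin{proof}
First let $J=\{2,3\}$, so that $p_1=u_2=u_3$. Write $p_2=u_1+\alpha w$ and $p_3=u_1-\beta w$, with $\alpha,\beta>0$. The direction of $w$ and the numbers $\alpha,\beta$ can be varied freely, and
\[ V=(\alpha+\beta)\,|\det(w,u_1-p_1)|. \]
This proves the first claim. For the second, take a nearby rational direction with primitive vector $w$. The equation $V=m^2$ fixes the rational number $\alpha+\beta$, and hence fixes $q$. We can still give $\alpha$ an arbitrarily large denominator, and this denominator divides $Q$.

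Now let $J=\{1,2,3\}$. The numbers $t_i\in(0,1)$ defined by
\[ u_1=t_1p_2+(1-t_1)p_3,\quad u_2=t_2p_3+(1-t_2)p_1,\quad u_3=t_3p_1+(1-t_3)p_2 \]
are coordinates on the chamber. Put
\[ c=(1-t_1)(1-t_2)+t_3(t_1+t_2-1),\qquad V_0=|\det(u_2-u_1,u_3-u_1)|. \]
Solving the linear equations gives $V=V_0/c$ and
\begin{equation}\label{eq-edges}
\begin{aligned}
c\,(p_2-p_3)&=(1-t_2)(u_3-u_1)-t_3(u_2-u_1),\\
c\,(p_1-p_3)&=t_1(u_3-u_1)+(1-t_1-t_3)(u_2-u_1).
\end{aligned}
\end{equation}
The partial derivatives of $c$ are the numbers $t_i+t_j-1$ with $i\neq j$. They vanish together only at $(\frac12,\frac12,\frac12)$, which proves the first claim. After a cyclic relabelling we may assume that $t_1+t_2\neq1$ at $\Delta_*$.

Let $\ell$ be a large prime not dividing $mV_0$. Choose $t_1,t_2\in\frac1\ell\ZZ$ close to their values at $\Delta_*$, with none of $t_1,t_2,t_1+t_2$ an integer. Determine $t_3$ from $c=V_0/m^2$. Then all three $t_i$ have $\ell$-adic valuation $-1$. The vectors $u_2-u_1$ and $u_3-u_1$ are independent modulo $\ell$. So by \eqref{eq-edges}, the vectors $p_2-p_3$ and $p_1-p_3$ have valuation $-1$. Then $p_3=u_1-t_1(p_2-p_3)$ has valuation $-2$, and $\ell$ divides $Q/q$.
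\end{proof}

\section{Thickenings of the negative curve}

We keep the chamber fixed. In this section we place the thickenings of $C$ for all triangles inside one ring, where they can be compared.

Let $A$ be the local ring of $T$ at the generic point of $\xi=0$, and put $A_r=A/(\xi^r)$. For a closed point $x$ of the strict transform of $\xi=0$ in $\Bl_eT$, let $R_x(r)\subset A_r$ be the image of the local ring of $\Bl_eT$ at $x$. Let $z_x$ be a local equation of $E$, with $z_x=1$ if $x\notin E$. These data do not depend on $\Delta$.

Let $j\in J$, and let $\sigma$ be a convex cone such that $\nu_\gamma$ is positive on $\sigma\smallsetminus\{0\}$ for all $\gamma\in\Gamma_j$. Define $R(\sigma,r)\subset A_r$ to be the ring of classes of fractions $f/f'$, where $f$ and $f'$ are Laurent polynomials supported in $\sigma$ and $f'$ has nonzero constant term. Such an $f'$ does not vanish on $\Gamma_j$, so it is a unit in $A$. We write
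\[ R_j(\Delta,r)=R(\sigma_j(\Delta),r). \]
For rational $\Delta$, the rings $R_x(r)$ and $R_j(\Delta,r)$ are the local rings of the subscheme $rC\subset X$ defined by $\cO_X(-rC)$.

Let $\lambda=(a,n)\in\Lambda$. A \emph{generator of order $r$} for $\lambda$ at $\Delta$ is an element $s\in A_r$ such that
\[ s\in\chi^{a_j}R_j(\Delta,r)^\times\ \text{ for all }j\in J,\qquad s\in z_x^{\,n}R_x(r)^\times\ \text{ for all }x. \]
The classes that have such a generator form a subgroup $G_r(\Delta)\subset\Lambda$.

\subsection{Varying the triangle}

\begin{lemma}\label{lem-semi}
Fix $r$ and a triangle $\Delta_*$ in the chamber. For $\Delta$ in a sufficiently small neighbourhood of $\Delta_*$, there are only finitely many distinct rings $R_j(\Delta,r)$, and they are all contained in $R_j(\Delta_*,r)$. In particular, a generator of order $r$ at $\Delta$ is also one at $\Delta_*$.
\end{lemma}

\begin{proof}
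Choose rational cones $\sigma^-\subset\sigma^+$ with $\sigma^-\subset\sigma_j(\Delta)\subset\sigma^+$ for all $\Delta$ near $\Delta_*$. Take them so close to $\sigma_j(\Delta_*)$ that $\nu_\gamma$ is positive on $\sigma^\pm\smallsetminus\{0\}$ exactly when $\gamma\in\Gamma_j$.

The ring $R^-=R(\sigma^-,r)$ is Noetherian and local of dimension one, and its localization at its minimal prime is $A_r$. Its reduction is the local ring of a curve at a point with branches $\Gamma_j$. Every nonconstant monomial of $\sigma^+$ vanishes on these branches. Since the maximal ideal of $A_r$ is nilpotent, these monomials are integral over $R^-$. So they generate a finite $R^-$-algebra $R^+\subset A_r$, and they lie in all of its maximal ideals.

The module $R^+/R^-$ has finite length. Hence the maximal ideal of $R^-$ contains an ideal of $R^+$ of finite colength. The nonconstant monomials of $\sigma^+$ are nilpotent modulo this ideal. As $\sigma^+\cap\ZZ^2$ is finitely generated, there is a finite set $F$ such that $\chi^a\in R^-$ for all lattice points $a\in\sigma^+\smallsetminus F$.

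Let $\sigma^-\subset\sigma\subset\sigma^+$. The ring $R^-[\chi^a:a\in\sigma\cap F]$ contains all monomials of $\sigma$. It is local, because it is finite over $R^-$ and its nonconstant generators lie in every maximal ideal. So it equals $R(\sigma,r)$. Finally, $\sigma_j(\Delta)\cap F\subset\sigma_j(\Delta_*)\cap F$ for $\Delta$ near $\Delta_*$, because the cones are closed.
\end{proof}

\subsection{Generators and the MDS property}

The next lemma uses characteristic zero.

\begin{lemma}\label{lem-root}
If $\lambda\in G_1(\Delta)$ and $N\lambda\in G_r(\Delta)$ for some $N\geq1$, then $\lambda\in G_r(\Delta)$.
\end{lemma}

\begin{proof}
Let $s_1$ and $s$ be the two generators. In $A_1$, the function $s/s_1^N$ has no zeros or poles on $\widetilde C$, so we may scale $s$ to make it $1$. Then $s$ has a unique $N$-th root $s'\in A_r$ that lifts $s_1$.

The map $R_j(\Delta,r)\to R_j(\Delta,1)$ is surjective with nilpotent kernel. So $s/\chi^{Na_j}$ has an $N$-th root in $R_j(\Delta,r)^\times$ lifting $s_1/\chi^{a_j}$. By uniqueness this root is $s'/\chi^{a_j}$. The same argument works at the points $x$.
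\end{proof}

\begin{lemma}\label{lem-lift}
Let $\Delta$ be rational, and let $\Delta'$ be a triangle parallel to $\Delta$ whose vertices $a_j$, $j\in J$, are lattice points. Suppose that $\lambda=(a,lm)$ lies in $G_l(\Delta)$ for some integer $l\geq1$. Then there is a Laurent polynomial $g$, supported in $\Delta'$ and vanishing to order at least $lm$ at $e$, that is a generator of every order for $\lambda$ at $\Delta$. The points $a_j$, $j\in J$, lie in the support of $g$.
\end{lemma}

\begin{proof}
Since $|J|\geq2$, each edge of $\Delta'$ contains a lattice point. Let $H'$ and $H$ be the Weil divisors on $X_\Delta$ defined by $\Delta'$ and $\Delta_P$. We use the same letters for their pullbacks to $X$. Put $L=H'-lmE$. The sheaf $\cO_X(L)$ is invertible along $C$, with local generators $\chi^{a_j}$ and $z_x^{lm}$. Since $\operatorname{div}\xi=C+mE-H$, there is an exact sequence
\[ 0\longrightarrow\cO_X(H'-lH)\xrightarrow{\ \xi^l\ }\cO_X(L)\longrightarrow\cO_X(L)|_{lC}\longrightarrow0. \]
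The first sheaf has the same cohomology as $\cO_{X_\Delta}(H'-lH)$. The surface $X_\Delta$ is a quotient of $\PP^2$ by a finite group, so the sheaf of any Weil divisor on it is a direct summand of the pushforward of a line bundle on $\PP^2$. Hence its $H^1$ vanishes.

A generator of order $l$ is a nowhere vanishing section of $\cO_X(L)|_{lC}$. It therefore lifts to a section $g$ of $\cO_X(L)$ that vanishes nowhere on $C$. All the claims follow.
\end{proof}

\begin{proposition}\label{prop-mds}
A rational triangle $\Delta\in\cD$ in the chamber is a MDS triangle if and only if $d(\Delta)$ lies in the real span of $G_r(\Delta)$ for every $r$.
\end{proposition}

\begin{proof}
The curves $C$ and $E$ generate the Mori cone. So the divisor $H-\frac{V(\Delta)}{m}E$, which is orthogonal to $C$, is nef. If $X$ is a MDS, some multiple of it is Cartier and base point free. A general section of this multiple vanishes nowhere on $C$. It is a generator of every order for the same multiple of $d(\Delta)$.

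Conversely, $d(\Delta)$ is rational, so each $G_r(\Delta)$ contains a positive multiple of it. By Lemma~\ref{lem-root} one multiple lies in all of them, and we may take its last coordinate to be divisible by $m$. Lemma~\ref{lem-lift} then gives a curve disjoint from $C$, and Cutkosky's criterion applies.
\end{proof}

\begin{remark}
By Proposition~\ref{prop-mds} and Lemma~\ref{lem-semi}, failure of the MDS property is an open condition on the rational triangles of $\cD$ in a chamber.
\end{remark}

\section{The boundary of a diamond}

We need two more lemmas. The first says that generators on the boundary are unique up to order $Q$.

\begin{lemma}\label{lem-unique}
Let $\Delta$ be a rational triangle in the chamber with $V(\Delta)=m^2$, and let $r\leq Q(\Delta)$. Then two generators of order $r$ at $\Delta$ for the same class differ by a constant factor.
\end{lemma}

\begin{proof}
Their ratio lies in all the rings $R_j(\Delta,r)$ and $R_x(r)$. Its image in $A_1$ is regular on $\widetilde C$, hence constant. Subtract this constant and call the result $h$. If $h\neq0$, then $h$ has order $i$ along $\xi$ for some $1\leq i<r$. Let $\bar h$ be the nonzero function on $\widetilde C$ given by $h/\xi^i$. We count its zeros and poles.

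At a point $x$, the function $\xi$ is $z_x^m$ times a local equation of $C$, so $z_x^{im}\bar h$ is regular. Since $E\cdot C=m$, the orders of $\bar h$ at the points over $T$ add up to at least $-im^2$.

For $j\in J$, write $h=f/f'$ as in the definition of $R_j(\Delta,r)$. Then $\xi^i$ divides $f$. Both edges of $\Delta_P$ through $p_j$ touch $P$, so $f/\xi^i$ is supported in $\sigma_j(\Delta)-ip_j$. Therefore
\[ \ord_\gamma\bar h\geq-i\langle p_j,\nu_\gamma\rangle\qquad\text{for }\gamma\in\Gamma_j, \]
and the inequality is strict unless $ip_j$ is a lattice point.

Since $i<Q(\Delta)$, at least one of these inequalities is strict. By \eqref{eq-degree}, the divisor of $\bar h$ has degree greater than $i(V(\Delta)-m^2)=0$. This is impossible.
\end{proof}

The second lemma says that a thickening of large order detects the Newton polygon of a polynomial. Let $\delta(\Delta)>0$ be the smallest distance from a point $u_i$ to the line of an edge $i'$ of $\Delta_P$ with $u_{i'}\neq u_i$.

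\begin{lemma}\label{lem-support}
Let $j\in J$ and $a\in\ZZ^2$. Let $g$ be a Laurent polynomial supported within distance $\rho$ of $a$, whose class in $A_r$ lies in $\chi^aR_j(\Delta,r)$. If $r\,\delta(\Delta)>2\rho$, then $g$ is supported in $a+\sigma_j(\Delta)$.
\end{lemma}

\begin{proof}
We may assume that $a=0$. For a vector $v$ and a Laurent polynomial $f$, let $v(f)$ be the minimum of $v$ on the support of $f$. Let $\init_vf$ be the sum of the terms where this minimum is attained. Let $v,v'$ be the unit inner normals of the two edges through $p_j$, and let $u\neq u'$ be the vertices of $P$ on these edges.

By assumption,
\[ f'g-f=\xi^rh, \]
where $h$ is a Laurent polynomial, $f$ and $f'$ are supported in $\sigma_j(\Delta)$, and $f'$ has constant term $1$. Suppose that the conclusion fails, say $v(g)<0$. Since $\init_v\xi$ is a multiple of $\chi^u$, we get, up to a nonzero constant,
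\[ \init_vf'\cdot\init_vg=\chi^{ru}\init_vh. \]
Now apply $v'$. We have $v'(\init_vf')=0$ and $v'(\init_vg)\leq\rho$, so
\[ \rho\geq r\langle u,v'\rangle+v'(h). \]
On the other hand,
\[ r\langle u',v'\rangle+v'(h)=v'(f'g-f)\geq-\rho. \]
Hence $r\,\delta(\Delta)\leq r\langle u-u',v'\rangle\leq2\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-boundary}]
We first find a regular boundary point in $W$. The function $V$ is not constant on any interval along which one edge rotates while the other two stay fixed. Indeed, take affine coordinates in which the two fixed edges are the axes, and let the third edge rotate about $(\alpha,\beta)\neq(0,0)$ with slope $-\tau$. Then $V$ is proportional to $\alpha^2\tau+2\alpha\beta+\beta^2/\tau$.

It follows that $\{V=m^2\}$ meets each wall in dimension at most one. Moreover, each chamber has at most one point where all $u_i$ are midpoints. So the points of $\{V=m^2\}$ that are not regular boundary points form a closed semialgebraic set of dimension at most one. Its complement in the three-manifold $W$ is connected, and $V-m^2$ takes both signs there. Hence $W$ contains a regular boundary point $\Delta_*$.

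Choose an open neighbourhood $W_0\subset W$ of $\Delta_*$, with compact closure in its chamber, on which the rings $R_j(\Delta,1)$ take only finitely many values. Choose $\rho_0,\delta_0>0$ such that $\Delta_P$ has diameter at most $\rho_0$ and $\delta(\Delta)\geq\delta_0$ for all $\Delta\in W_0$. The open set $U=W_0\cap\cD^\circ$ is nonempty by Lemma~\ref{lem-points}. We assume that MDS triangles are dense in $U$ and derive a contradiction.

\smallskip
\emph{Step 1: there is $N\geq1$ such that $N\Lambda\subset G_r(\Delta)$ for all $\Delta\in U$ and all $r$.}

Fix $\Delta$ and $r$. By Lemma~\ref{lem-semi} and Proposition~\ref{prop-mds}, the real span of $G_r(\Delta)$ contains $d(\Delta')$ for every MDS triangle $\Delta'$ near $\Delta$. By density, it contains $d(\Delta')$ for every $\Delta'$ near $\Delta$. Lemma~\ref{lem-span} then shows that $G_r(\Delta)$ has finite index in $\Lambda$.

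Only finitely many groups $G_1(\Delta)$ occur on $U$, so one number $N$ satisfies $N\Lambda\subset G_1(\Delta)$ for all $\Delta\in U$. By Lemma~\ref{lem-root} the same $N$ works for every $r$.

\smallskip
\emph{Step 2: the choice of two triangles.}

Lemma~\ref{lem-points} gives a rational regular boundary point $\Delta_0\in W_0$ with
\[ Q(\Delta_0)>\frac{2N\rho_0}{\delta_0}\,q(\Delta_0). \]
Put $l=Nq(\Delta_0)$ and $r=Q(\Delta_0)$. Then $r\delta_0>2l\rho_0$, and $r>l$ because $\delta_0\leq\rho_0$. Number the edges so that $2,3\in J$, and set
\[ a_j=l\big(p_j(\Delta_0)-p_2(\Delta_0)\big)\quad(j\in J),\qquad\lambda=(a,lm). \]
The definition of $q$ and \eqref{eq-degree} show that $\lambda\in N\Lambda$.

Since $\Delta_0$ lies in the closure of the open set $U$, we can choose $\Delta_1\in U$ with two properties. First, $\Delta_1$ lies in the neighbourhood of $\Delta_0$ given by Lemma~\ref{lem-semi} for this $r$. Second, the first edges of $\Delta_1$ and $\Delta_0$ are not parallel.

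\smallskip
\emph{Step 3: the contradiction.}

By Step 1, $\lambda$ has a generator $s$ of order $r$ at $\Delta_1$. It is also a generator at $\Delta_0$. Apply Lemma~\ref{lem-lift} at $\Delta_0$ to the triangle $l\big((\Delta_0)_P-p_2(\Delta_0)\big)$. We obtain a polynomial $g$ that is a generator for $\lambda$ at $\Delta_0$. Its support has diameter at most $l\rho_0$ and contains $a_2$ and $a_3$.

By Lemma~\ref{lem-unique}, $g$ is a constant multiple of $s$ in $A_r$. Therefore $g$ is a generator of order $r$ at $\Delta_1$ as well. Lemma~\ref{lem-support}, applied at $\Delta_1$ for $j=2,3$, gives
\[ a_3-a_2\in\sigma_2(\Delta_1),\qquad a_2-a_3\in\sigma_3(\Delta_1). \]
The first normal of $\Delta_1$ is nonnegative on both cones, so it vanishes on $a_2-a_3$. But $a_2-a_3$ is a nonzero vector parallel to the first edge of $\Delta_0$. This contradicts the choice of $\Delta_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-every}]
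The function $V$ is unbounded on every connected component of $\cT$, as one sees by letting two edges become parallel in a general direction. So Theorem~\ref{thm-boundary} applies to a component that meets $\cD^\circ$. Now use Lemma~\ref{lem-wpp}.
\end{proof}

\begin{remark}
All three slopes must be allowed to vary in Theorem~\ref{thm-boundary}. The triangles with a horizontal base and with the other two slopes of opposite signs are all MDS, and among them the negative curve changes from $1-x$ to $1-y$; see \cite[Section~2]{Geography}. The theorem also fails in positive characteristic, where a strictly negative curve always makes $X$ a MDS \cite{Cutkosky}.
\end{remark}

\section{Non-special negative curves}

For a non-special curve, the obstruction to the MDS property already appears on the double curve. Let $\per(P)$ be the lattice perimeter of $P$.

\begin{lemma}\label{lem-smooth}
Let $\xi$ be non-special, with $m\geq2$ and $\cD^\circ\neq\emptyset$. Then $\per(P)>m$, and the strict transform of $\xi=0$ in $\Bl_eT$ is smooth.
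\end{lemma}

\begin{proof}
An irreducible polynomial whose Newton polygon is a segment is a binomial and has $m=1$. So $P$ is two-dimensional, and $2\Area(P)<m^2$. By Pick's theorem,
\[ \per(P)\geq m(m+1)-2\Area(P)>m. \]
In the blowup of the toric surface of $P$, the strict transform avoids the singular points. By adjunction, its arithmetic genus $p_a$ satisfies
\[ 2p_a-2=2\Area(P)-m^2+m-\per(P)<0. \]
Hence the strict transform is smooth and rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nonspecial}]
There are finitely many walls and chambers, so we may work in one chamber. For $j\in J$, let $\widehat\sigma_j$ be the cone consisting of $0$ and the vectors on which $\nu_\gamma$ is positive for all $\gamma\in\Gamma_j$. Define $\widehat G\subset\Lambda$ in the same way as $G_2(\Delta)$, using the rings $R(\widehat\sigma_j,2)$. Then $\widehat G$ contains $G_2(\Delta)$ for every $\Delta$ in the chamber.

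We will show that $\widehat G$ does not span $\Lambda_\RR$. By Proposition~\ref{prop-mds}, a single nonzero linear form then vanishes at $d(\Delta)$ for all MDS triangles of $\cD$ in the chamber. By Lemma~\ref{lem-span}, this is a nontrivial algebraic equation in the slopes.

Fix $i\in J$. Let $b$ be a nonzero lattice vector with $\langle b,\nu_i\rangle=0$, and define $\lambda=(a,0)\in\Lambda$ by $a_i=b$ and $a_j=0$ for $j\neq i$. It suffices to prove that $\lambda\notin\widehat G$ for every such $b$. Suppose that $s\in A_2$ is a generator.

For $w\in\ZZ^2$, let $\theta_w$ be the derivation with $\theta_w\chi^c=\langle c,w\rangle\chi^c$. It maps $A_2$ to $A_1$, so
\[ h_w=\frac{\theta_ws}{s} \]
is a rational function on $\widetilde C$.

For $j\in J$ we have $s=\chi^{a_j}f/f'$, where $f,f'$ are supported in $\widehat\sigma_j$ and have nonzero constant terms. A nonconstant monomial of $\widehat\sigma_j$ vanishes at $\gamma\in\Gamma_j$ to order at least the lattice length of $\nu_\gamma$. Let $\pi_j\geq1$ be the sum of these lengths over $\Gamma_j$, so that $\sum_j\pi_j=\per(P)$. Then
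\begin{equation}\label{eq-zeros}
h_w-\langle a_j,w\rangle\ \text{ vanishes on $\Gamma_j$, to total order at least }\pi_j.
\end{equation}
At the points $x$ the element $s$ is a unit, and $\theta_w$ has at most a simple pole along $E$. So $h_w$ has at most $E\cdot C=m$ poles.

Take $w=\nu_i$. Then $\langle a_j,w\rangle=0$ for all $j$, so \eqref{eq-zeros} gives $h_w$ at least $\per(P)>m$ zeros. Hence $h_{\nu_i}=0$.

Choose $w$ with $\langle b,w\rangle\neq0$ and put $h=h_w/\langle b,w\rangle$. The vanishing of $h_{\nu_i}$ means that
\[ \dlog s=h\cdot\dlog\chi^b \]
as rational sections of $\Omega^1_{\Bl_eT}$ restricted to the curve. The left side is regular.

The form $\dlog\chi^b$ has a single zero on $\Bl_eT$, which lies on $E$. In suitable local coordinates $z,t$ at that point it is a unit times $d(zt)=z\,dt+t\,dz$. The curve is smooth by Lemma~\ref{lem-smooth}, so $z$ or $t$ vanishes on it to order at most one. Thus $h$ has at most one pole, and that pole is simple.

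By \eqref{eq-zeros}, $h$ equals $1$ on $\Gamma_i$ and $0$ on the other $\Gamma_j$. So $h$ is nonconstant, of degree one. Using \eqref{eq-zeros} again, we get $\pi_i\leq1$ and $\sum_{j\neq i}\pi_j\leq1$. This contradicts $\per(P)>m\geq2$.
\end{proof}

\begin{remark}
Suppose that $J=\{2,3\}$. Characters are generators for the classes $((c,c),0)$, so the linear form above depends only on $p_2-p_3$. In such a chamber, the first edge has the same slope for all MDS triangles of $\cD$.
\end{remark}

We finish by combining the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm-dense}]
By Lemma~\ref{lem-wpp}, $W$ contains the triangle of some $\PP(a,b,c)$ with $abc$ not a square. Its blowup is a MDS, so it has a negative curve $C$. Since $X_\Delta$ has Picard number $1$, this curve comes from an irreducible polynomial $\xi$ with multiplicity $m\geq1$ at $e$. If the weighted degree of $\xi$ is $d$, then $C\cdot C=d^2/(abc)-m^2$, which cannot be zero. So $W$ meets the open diamond of $\xi$.

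By Lemma~\ref{lem-wpp} again, MDS triangles are dense in $W$. Theorem~\ref{thm-boundary} gives $W\subset\cD$, and Theorem~\ref{thm-nonspecial} shows that $\xi$ is special or $m=1$. If $m=1$, then $2\Area(P)<1$, so $P$ is a segment and $\xi$ is a binomial.
\end{proof}

\end{document}
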